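\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title[A Short Proof of Stable Rank One]{A Short Proof of Stable Rank One for Diagonal ASH Algebras and Crossed Products by Minimal Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Alboiu and Lutley that simple inductive limits of diagonal subhomogeneous algebras with diagonal bonding maps have stable rank one. The main step approximates a field of band matrices with enough small rows and columns by a product of three triangular and two invertible elements. The base spaces need not be metrizable. We also prove directly, without orbit-breaking subalgebras, that the crossed product by a minimal homeomorphism of an infinite compact space has stable rank one.
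\end{abstract}

\maketitle

\section{Introduction}

A unital $\mathrm{C}^*$-algebra has \textit{stable rank one}, in the sense of Rieffel \cite{rie}, when its invertible elements are dense. R\o rdam established this property for simple unital stably finite algebras tensored with a UHF algebra in \cite{Ror}, by reducing the problem to the approximation of nilpotent elements. D\u{a}d\u{a}rlat, Nagy, N\'emethi, and Pasnicu \cite{DNNP} obtained it for simple unital limits of matrix algebras over spaces of bounded dimension. Villadsen's examples \cite{vil} show that it can fail for a simple unital AH algebra. Elliott, Ho, and Toms \cite{EHT} found that no dimension hypothesis is needed if the bonding maps are diagonal.

In \cite{AL}, following the preprint \cite{Lut}, Alboiu and Lutley introduced diagonal subhomogeneous (DSH) algebras and extended the theorem of \cite{EHT} to their simple limits with diagonal maps. Combining this with work of Archey and Phillips on large subalgebras \cite{AP}, they deduced stable rank one for crossed products by minimal homeomorphisms. Li and Niu \cite{LN} later treated free minimal $\ZZ^d$-actions by a method that also covers diagonal AH algebras, and Bell, Geffen, and Kerr \cite{BGK} streamlined the dynamical argument. For general DSH limits, we know of no proof other than that of \cite{Lut,AL}.

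That proof passes to injective bonding maps, builds indicator-like elements by induction over the base spaces, and then uses three families of unitary paths to position, gather, and shift the zero rows and columns of a given element. Each family has to be checked against the gluing relations of the algebra.

In this paper we prove the same theorem (Theorem~\ref{main}) without these constructions. We leave the zero rows and columns where they occur and use only their number. The unitaries are replaced by two triangular elements, each given by an integral formula that respects the gluing relations automatically. Metrizability of the base spaces, on which the argument of \cite{AL} depends, plays no role. We also give a separate elementary proof of the result on crossed products (Theorem~\ref{crossed}).

Several ideas are borrowed. The reduction to nilpotent elements is R\o rdam's. The observation that diagonal maps multiply zero rows and columns while keeping the bandwidth bounded comes from \cite{EHT,AL}, and the entrywise cut-off in Lemma~\ref{key} is the one used in \cite{AL}. Approximating by a product of nilpotent elements, rather than by a single one, appears in work of Robert \cite{Rob}. For crossed products, we follow \cite{Ror,AP,LN,BGK} in first producing a two-sided zero divisor and then moving a small piece into its annihilator. What we believe to be new is the averaging construction of Lemma~\ref{slides}, the factorization \eqref{factor}, and the shortcut in Lemma~\ref{window}.

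Section~\ref{DSH} recalls DSH algebras and describes a way of producing elements in them. Section~\ref{SR} contains the proof of the main theorem, followed by the argument for crossed products. Only textbook facts about $\mathrm{C}^*$-algebras are assumed.

We write $M_n$ for the complex $n\times n$ matrices, $C_{p,q}$ for the entries of $C\in M_n$, $E_{p,q}$ for the matrix units, and $e_k$ for the standard basis vectors. For a unital $\mathrm{C}^*$-algebra $A$, we let $\GG(A)$ denote the closure of its group of invertible elements.

\section{Diagonal Subhomogeneous (DSH) Algebras}\label{DSH}

In \S\ref{defs} we recall the definitions of \cite{AL}, allowing arbitrary compact Hausdorff base spaces. In \S\ref{blocks} we record the pointwise operations on DSH algebras that will be needed.

\subsection{Definitions and Basic Properties}\label{defs}

\begin{definition}[DSH algebras]
For $1\leq i\leq \ell$, let $X_i$ be a compact Hausdorff space, $Y_i\subset X_i$ a closed subset with $Y_1=\varnothing$, and $n_i\in\NN$. Let $B^{(1)}:=C(X_1,M_{n_1})$ and, for $i\geq 2$,
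$$
B^{(i)}:=\{(f,g)\in B^{(i-1)}\oplus C(X_i,M_{n_i}):\varphi_i(f)=g|_{Y_i}\},
$$
where $\varphi_i\colon B^{(i-1)}\to C(Y_i,M_{n_i})$ is a unital $^*$-homomorphism. We call $B:=B^{(\ell)}$ a \textit{DSH algebra} if, for each $i\geq2$ and $y\in Y_i$, there are $x_1,\ldots,x_m\in\bigsqcup_{j<i}(X_j\setminus Y_j)$ such that $\varphi_i(f)(y)=\diag(f(x_1),\ldots,f(x_m))$ for all $f\in B^{(i-1)}$.
\end{definition}

Put $X:=\bigsqcup_iX_i$, $Y:=\bigsqcup_iY_i$, and $n(x):=n_i$ for $x\in X_i$. Then $B$ consists exactly of the continuous functions $x\mapsto f(x)\in M_{n(x)}$ on $X$ that satisfy the relations
\begin{equation}\label{glue}
f(y)=\diag(f(x_1),\ldots,f(x_m))\qquad(y\in Y).
\end{equation}
For $y\notin Y$, we read \eqref{glue} with $m=1$ and $x_1=y$. Since $B$ is a unital $\mathrm{C}^*$-subalgebra of $\bigoplus_iC(X_i,M_{n_i})$, an element of $B$ is invertible as soon as all of its values are.

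\begin{definition}[Diagonal maps]
Let $B$ and $B'$ be DSH algebras over $X$ and $X'$. A $^*$-homomorphism $\psi\colon B\to B'$ is \textit{diagonal} if, for each $x'\in X'$, there are $x_1,\ldots,x_m\in X$ with $\psi(f)(x')=\diag(f(x_1),\ldots,f(x_m))$ for all $f\in B$.
\end{definition}

Diagonal maps are unital, and a composition of diagonal maps is diagonal.

\begin{lemma}[cf.\ \cite{phil}, Lemma 2.1]\label{irreps}
For $x\in X\setminus Y$, the evaluation $\ev_x\colon B\to M_{n(x)}$ is surjective. Every irreducible representation of $B$ is equivalent to one of these evaluations.
\end{lemma}

\begin{proof}
Let $x\in X_i\setminus Y_i$. Any matrix in $M_{n_i}$ is the value at $x$ of some $g\in C(X_i,M_{n_i})$ vanishing on $Y_i$. Then $(0,g)\in B^{(i)}$, and Tietze's theorem extends this element through the remaining stages. Next, by extension of pure states, an irreducible representation of $B$ is contained in the restriction of an irreducible representation of $\bigoplus_iC(X_i,M_{n_i})$. The latter is a point evaluation, so the second assertion follows from \eqref{glue}.
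\end{proof}

\subsection{Block Maps}\label{blocks}

\begin{definition}
A \textit{block map} is a family $F$ of continuous maps $M_n\to M_n$, one for each $n\in\NN$, such that $F(\diag(C,C'))=\diag(F(C),F(C'))$ for all square matrices $C,C'$.
\end{definition}

Block maps need not be linear. If $f\in B$, then the function $F(f)\colon x\mapsto F(f(x))$ is continuous and satisfies \eqref{glue}, so $F(f)\in B$. Likewise, $\psi(F(f))=F(\psi(f))$ for every diagonal map $\psi$. For $\eta>0$, the following are block maps.
\begin{itemize}
\item $H_\eta(C)$ is obtained by applying $z\mapsto\max(0,|z|-\eta)\,z/|z|$ (with $0\mapsto0$) to each entry of $C$.
\item $D_\eta(C)$ is the diagonal matrix with $k$th entry $\max(0,\eta-\gamma_k)$, where $\gamma_k$ is the largest modulus of an entry in the $k$th row or the $k$th column of $C$.
\item $S(C):=\sum_k|C_{k+1,k}|\,E_{k+1,k}$.
\end{itemize}

\section{Stable Rank}\label{SR}

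After an outline in \S\ref{outline}, we construct two further block maps in \S\ref{prelim}. They are used in \S\ref{mainlemma} to estimate the distance to the invertible elements in a single DSH algebra, and the main theorem follows in \S\ref{mainproof}. Crossed products are treated in \S\ref{cp}.

\subsection{Outline of the Proof of the Main Theorem}\label{outline}

As in \cite{AL}, a matrix $C$ has \textit{bandwidth at most $r$} if $C_{p,q}=0$ whenever $|p-q|\geq r$, and it has a \textit{zero cross} at $k$ if its $k$th row and column vanish. We say that $C$ has an \textit{$\eta$-cross} at $k$ if all entries in that row and column have modulus less than $\eta$. The number of $\eta$-crosses of $C$ is thus $\rank D_\eta(C)$.

Consider first a single matrix with bandwidth at most $r$ and with $r$ zero crosses. Slide the remaining rows up, and the remaining columns to the right, so as to close the gaps. A non-zero entry at $(p,q)$ with $p\geq q$ moves up once for each cross before $p$, and right once for each cross after $q$. Every cross is counted and $p-q<r$, so the entry lands strictly above the diagonal.

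In a DSH algebra these slides have to vary continuously and to split into blocks along $Y$. We arrange both by reading off the crosses and the blocks from an auxiliary element at a threshold $t$, and then integrating over $t$. The averaged slides are still triangular, and they are still injective away from the crosses. This suffices to undo them within $\GG(B)$. In the inductive limit, simplicity supplies as many crosses as we wish, while the bandwidth stays bounded.

\subsection{Preliminary Lemmas}\label{prelim}

\begin{lemma}\label{closure}
For a unital $\mathrm{C}^*$-algebra $A$, the set $\GG(A)$ is closed under multiplication and contains all nilpotent elements. If $B$ is a DSH algebra and every value of $f\in B$ is triangular with real diagonal, then $f\in\GG(B)$.
\end{lemma}

\begin{proof}
Multiplication is continuous. If $f$ is nilpotent, or is as in the last assertion, then $f+i\epsilon$ is invertible for every $\epsilon>0$.
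\end{proof}

\begin{definition}[Averaged slides]
Let $C\in M_n$ and $t\geq0$. Cut $\{1,\ldots,n\}$ between $k$ and $k+1$ whenever $|C_{k+1,k}|\leq t$, and call the resulting pieces the \textit{$t$-intervals} of $C$. Call an index $k$ \textit{$t$-marked} if $|C_{k,k}|>t$. For $k$ in the $t$-interval $I$, define $\alpha_t(k),\beta_t(k)\in I$ by
\begin{align*}
\alpha_t(k)&:=k-\#\{l\in I: l<k\text{ and $l$ is $t$-marked}\},\\
\beta_t(k)&:=k+\#\{l\in I: l>k\text{ and $l$ is $t$-marked}\}.
\end{align*}
For $\delta>0$, put
$$
\Phi_\delta(C):=\int_0^\delta\sum_{k=1}^nE_{\alpha_t(k),k}\,dt,\qquad
\Psi_\delta(C):=\int_0^\delta\sum_{k=1}^nE_{\beta_t(k),k}\,dt.
$$
\end{definition}

The integrands are step functions of $t$, and their entries are $0$ or $1$.

\begin{lemma}\label{slides}
Let $\delta>0$ and $C\in M_n$.
\begin{enumerate}
\item $\Phi_\delta$ and $\Psi_\delta$ are block maps.
\item $\Phi_\delta(C)_{l,k}=0$ unless $l\leq\alpha_\delta(k)$, and $\Psi_\delta(C)_{l,k}=0$ unless $l\geq\beta_\delta(k)$. In particular, both are real triangular matrices.
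\item $\Phi_\delta(C)$ and $\Psi_\delta(C)$ are injective on $\operatorname{span}\{e_k:C_{k,k}=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $t$, a block-diagonal matrix is cut between its blocks, so the integrands respect block sums. If $t$ is not the modulus of an entry of $C$, then the integrands at $t$ are constant on a neighbourhood of $C$. This excludes only finitely many $t$, so dominated convergence gives continuity at $C$. This proves (1).

As $t$ increases, the intervals are subdivided and marks disappear. Hence $\alpha_t(k)$ is non-decreasing in $t$ and $\beta_t(k)$ is non-increasing, which gives (2).

For all sufficiently small $t>0$ we have $\alpha_t=\alpha_0$. Together with monotonicity, this shows that the first non-zero entry in column $k$ of $\Phi_\delta(C)$ lies in row $\alpha_0(k)$. In each $0$-interval, $\alpha_0$ sends the indices $k$ with $C_{k,k}=0$, in order, to the initial positions of that interval. The corresponding columns therefore begin in distinct rows and are linearly independent. In the same way, the corresponding columns of $\Psi_\delta(C)$ end in the distinct rows $\beta_0(k)$. This proves (3).
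\end{proof}

\subsection{The Main Lemma}\label{mainlemma}

\begin{lemma}\label{key}
Let $B$ be a DSH algebra, $f\in B$, $r\in\NN$, and $\eta>0$. Suppose that, for every $x\in X$, the matrix $f(x)$ has bandwidth at most $r$ and has at least $r$ $\eta$-crosses. Then $\dist(f,\GG(B))\leq2r\eta$.
\end{lemma}

\begin{proof}
Put $g:=H_\eta(f)$ and $d:=D_\eta(f)$. Each value of $f-g$ has fewer than $2r$ non-zero diagonals, with entries of modulus at most $\eta$, so $\|f-g\|\leq2r\eta$. If $g(x)_{p,q}\neq0$, then $|f(x)_{p,q}|>\eta$, and hence $d(x)_{p,p}=d(x)_{q,q}=0$. Thus $dg=gd=0$. We show that $g\in\GG(B)$.

\smallskip
\textit{Step 1. There are $\delta>0$ and $c\in B$, with the same diagonal entries as $d$, such that whenever $|f(x)_{p,q}|\geq\eta$, the indices $p$ and $q$ lie in one $\delta$-interval of $c(x)$, and this interval contains at least $r$ $\delta$-marked indices.}

The set $K:=\{(x,p,q):|f(x)_{p,q}|\geq\eta\}$ is compact. Given $(x,p,q)\in K$, decompose $f(x)$ as in \eqref{glue}. Since $f(x)_{p,q}\neq0$, both $p$ and $q$ belong to the interval $I$ of indices occupied by a single block $f(z)$, where $z\in X\setminus Y$. By the hypothesis at $z$, there are $r$ indices $k\in I$ with $d(x)_{k,k}>0$. By Lemma~\ref{irreps}, there is a $w\in B$ such that every entry of $w(z)$ is $1$. Choose $\delta'>0$ and an open neighbourhood $U$ of $x$ in its base space such that, throughout $U$, these $r$ entries of $d$ and all entries $w_{k+1,k}$ with $k,k+1\in I$ exceed $\delta'$ in modulus.

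Finitely many of the sets $U\times\{(p,q)\}$ cover $K$. Let $w_1,\ldots,w_N$ be the corresponding elements, and let $\delta>0$ be at most each of the corresponding numbers $\delta'$. Then $c:=d+S(w_1)+\cdots+S(w_N)$ is as required.

\smallskip
Put $a:=\Phi_\delta(c)$ and $b:=\Psi_\delta(c)$. These belong to $B$ by Lemma~\ref{slides}(1).

\smallskip
\textit{Step 2. Every value of $agb^*$ is strictly upper triangular.}

Fix $x$, and let $\alpha_\delta$ and $\beta_\delta$ refer to $c(x)$. By Lemma~\ref{slides}(2), the entry $g(x)_{p,q}$ contributes to $(agb^*)(x)_{l,m}$ only if $l\leq\alpha_\delta(p)$ and $m\geq\beta_\delta(q)$. It therefore suffices to prove that $\alpha_\delta(p)<\beta_\delta(q)$ whenever $g(x)_{p,q}\neq0$. This is clear if $p<q$. Suppose that $p\geq q$. By Step~1, $p$ and $q$ share a $\delta$-interval with at least $r$ $\delta$-marked indices. None of these equals $p$, because $d(x)_{p,p}=0$, so each is less than $p$ or greater than $q$. Hence
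$$
\bigl(p-\alpha_\delta(p)\bigr)+\bigl(\beta_\delta(q)-q\bigr)\geq r>p-q,
$$
which is the desired inequality.

\smallskip
\textit{Step 3. The factorization.}

By Lemma~\ref{slides}(3), $a(x)$ and $b(x)$ are injective on $\ker d(x)$. Since $d\geq0$, the elements $a^*a+d$ and $b^*b+d$ are positive definite at every point, and so are invertible in $B$. From $dg=gd=0$ we get $(a^*a+d)\,g\,(b^*b+d)=a^*a\,g\,b^*b$, that is,
\begin{equation}\label{factor}
g=(a^*a+d)^{-1}\cdot a^*\cdot(agb^*)\cdot b\cdot(b^*b+d)^{-1}.
\end{equation}
The outer factors are invertible, and the three inner factors are pointwise triangular with real diagonal. By Lemma~\ref{closure}, $g\in\GG(B)$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{mainproof}

\begin{theorem}[Alboiu--Lutley]\label{main}
Let $A$ be the inductive limit of a sequence $A_1\to A_2\to\cdots$ of DSH algebras with diagonal bonding maps. If $A$ is simple, then $A$ has stable rank one.
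\end{theorem}

\begin{proof}
Let $\psi_{k,j}\colon A_j\to A_k$ and $\mu_j\colon A_j\to A$ be the canonical maps. They are unital, but need not be injective. Let $s_k$ be the least dimension of a point evaluation of $A_k$.

Suppose first that $s_k\not\to\infty$. Then, for some $n$, there are unital $^*$-homomorphisms $\pi_k\colon A_k\to M_n$ for infinitely many $k$. For a free ultrafilter $\omega$ on the set of these $k$, the formula $\mu_j(f)\mapsto\lim_{k\to\omega}\pi_k(\psi_{k,j}(f))$ defines a unital $^*$-homomorphism $A\to M_n$, since $\|\psi_{k,j}(f)\|\to\|\mu_j(f)\|$. By simplicity, $A$ is then a matrix algebra, and the conclusion holds. We may therefore assume that $s_k\to\infty$.

It suffices to show that $\mu_j(f)\in\GG(A)$ whenever $f\in A_j$ and $\mu_j(f)$ is not invertible. Such an element is non-invertible in some irreducible representation of $\mu_j(A_j)$. By Lemma~\ref{irreps}, there is thus a point $x$ such that $\ev_x$ is surjective, $\ev_x$ vanishes on $\ker\mu_j$, and $f(x)$ is singular. Choose unitary matrices $V$ and $W$ such that $Vf(x)W$ has a zero cross at $1$. Being exponentials, they lift to unitaries $v,w\in A_j$. Replacing $f$ by $vfw$, we may assume that $f(x)$ has a zero cross at $1$.

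Let $r$ be the largest matrix size in $A_j$. Since the bonding maps are diagonal, every value of every $\psi_{k,j}(f)$ has bandwidth at most $r$.

Fix $\eta>0$ and put $d:=D_\eta(f)\in A_j$. Then $d(x)\neq0$, so $\mu_j(d)\neq0$. As $A$ is simple and unital, $1$ is a finite sum of elements of $A\mu_j(d)A$. By approximation, there are $k_0\geq j$, $M\in\NN$, and $y_i,z_i\in A_{k_0}$ such that $\sum_{i=1}^My_i\psi_{k_0,j}(d)z_i$ is invertible. Choose $k\geq k_0$ with $s_k\geq Mr$. Mapping this sum into $A_k$ and comparing ranks at any point $x'$, we obtain
$$
\rank\psi_{k,j}(d)(x')\geq s_k/M\geq r.
$$
Since $\psi_{k,j}(d)=D_\eta(\psi_{k,j}(f))$, every value of $\psi_{k,j}(f)$ has at least $r$ $\eta$-crosses. Lemma~\ref{key} now gives
$$
\dist(\mu_j(f),\GG(A))\leq\dist(\psi_{k,j}(f),\GG(A_k))\leq2r\eta.
$$
As $r$ does not depend on $\eta$, we conclude that $\mu_j(f)\in\GG(A)$.
\end{proof}

\subsection{Dynamical Crossed Products}\label{cp}

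Let $h$ be a minimal homeomorphism of an infinite compact Hausdorff space $T$, and let $A:=\mathrm{C}^*(\ZZ,T,h)$, with canonical unitary $u$. For metrizable $T$, stable rank one for $A$ is deduced in \cite{AL} from Theorem~\ref{main} by means of orbit-breaking subalgebras and \cite{AP}. It is quicker to work in $A$ itself, where a power of $u$ makes a band matrix triangular. This subsection is independent of Theorem~\ref{main}.

Recall that $h$ has no periodic points, that $A$ is simple, and that an invariant probability measure gives a faithful tracial state on $A$. Fix $x\in T$, and represent $A$ faithfully on $\ell^2(\ZZ)$ by
$$
\phi\,e_k=\phi(h^kx)e_k\quad(\phi\in C(T)),\qquad ue_k=e_{k+1}.
$$
The finite sums $\sum_k\phi_ku^k$ form a dense $^*$-subalgebra $A_0$, whose elements have finite bandwidth. For an open neighbourhood $V$ of $x$, let $R(V):=\{m\in\ZZ:h^mx\in V\}$. Finitely many translates of $V$ cover $T$, so there is an $L$ such that every $L$ consecutive integers meet $R(V)$.

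We use the following standard construction of \textit{tower unitaries}. Given $N\in\NN$, take $V$ so small that the sets $h^k(V)$, $|k|\leq N$, are disjoint. Distinct elements of $R(V)$ then differ by more than $2N$. Choose a \textit{cut-off function} for $V$, that is, a continuous $\phi\colon T\to[0,1]$ that vanishes off $V$ and equals $1$ near $x$. If $W(t)$, $0\leq t\leq1$, is a continuous path of unitaries on $\operatorname{span}\{e_{-N},\ldots,e_N\}$ with $W(0)=1$, put
$$
\widehat W:=1+\sum_{|k|,|l|\leq N}u^k\,(W\circ\phi-1)_{k,l}\,u^{-l}\in A_0.
$$
For each $m\in R(V)$, this operator acts on $\operatorname{span}\{e_{m-N},\ldots,e_{m+N}\}$ by the matrix $W(\phi(h^mx))$. It fixes all other basis vectors, and so it is unitary.

\begin{lemma}\label{window}
Let $O$ be an open neighbourhood of $x$. If $g\in A_0$ has a zero cross at every index in $R(O)$, then $g\in\GG(A)$.
\end{lemma}

\begin{proof}
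Choose a positive $r\in R(O)$ so large that $g$ has bandwidth at most $r$, and put $g_1:=gu^r$. Then $g_1e_j$ is supported on the indices strictly between $j$ and $j+2r$. Moreover, $g_1$ has a zero cross at every index in $R(O_1)$, where $O_1:=O\cap h^{-r}(O)$ is again a neighbourhood of $x$.

Choose distinct $z_1,\ldots,z_{2r}\in R(O_1)$, all greater than $2r$. Let $W(t)$ rotate each of the planes $\operatorname{span}\{e_k,e_{z_k}\}$, $1\leq k\leq2r$, through the angle $\pi t/2$, fixing the other basis vectors. Form the tower unitary $\rho:=\widehat W$ with $N:=\max_kz_k$, taking $V$ so small that $h^{z_k}(V)\subset O_1$ for all $k$. Let $\chi$ be the diagonal part of $\rho$. Each non-zero entry of $\rho-\chi$ lies in a row or column of index $m+z_k$ with $m\in R(V)$, and $g_1$ has a zero cross at that index. Hence $g_1\rho g_1=g_1\chi g_1$, so that
$$
(g_1\rho)^{n+1}=(g_1\chi)^ng_1\rho\qquad(n\in\NN).
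$$

Let $O_2$ be an open neighbourhood of $x$ on which the cut-off function is $1$. For $m\in R(O_2)$, the operator $\chi$ annihilates $e_{m+1},\ldots,e_{m+2r}$. As $g_1$ raises indices by less than $2r$, the subspace $\overline{\operatorname{span}}\{e_i:i\leq m+2r\}$ is invariant under $g_1\chi$. There is an $L$ such that, for every $j$, some $m\in R(O_2)$ satisfies $j\leq m<j+L$. Since $g_1\chi$ raises indices by at least $1$, it follows that $(g_1\chi)^{L+2r}e_j=0$ for every $j$. Thus $gu^r\rho=g_1\rho$ is nilpotent, and $g\in\GG(A)$ by Lemma~\ref{closure}.
\end{proof}

\begin{theorem}[\cite{AL}; see also \cite{LN}]\label{crossed}
If $h$ is a minimal homeomorphism of an infinite compact Hausdorff space $T$, then $\mathrm{C}^*(\ZZ,T,h)$ has stable rank one.
\end{theorem}

\begin{proof}
Let $f\in A_0$ be non-invertible, and let $\epsilon>0$. Because $A$ has a faithful trace, one-sided invertible elements of $A$ are invertible, so neither $f$ nor $f^*$ is bounded below. Choose finitely supported unit vectors $\xi$ and $\zeta$ with $\|f\xi\|<\epsilon$ and $\|f^*\zeta\|<\epsilon$. The unitary group of a matrix algebra is path connected, so there are tower unitaries $v$ and $w$ with $ve_0=\xi$ and $we_0=\zeta$. Then $f_1:=w^*fv\in A_0$ satisfies $\|f_1e_0\|<\epsilon$ and $\|f_1^*e_0\|<\epsilon$.

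The numbers $\|f_1e_m\|$ and $\|f_1^*e_m\|$ are the values at $h^mx$ of two continuous functions on $T$. For a sufficiently small open neighbourhood $V$ of $x$, they are therefore less than $\epsilon$ for all $m\in R(V)$. As $f_1$ has finite bandwidth, we may shrink $V$ so that the vectors $f_1e_m$, $m\in R(V)$, have disjoint supports, and likewise for $f_1^*$. A cut-off function $\phi$ for $V$ then satisfies $\|f_1\phi\|\leq\epsilon$ and $\|\phi f_1\|\leq\epsilon$. Hence $g:=(1-\phi)f_1(1-\phi)$ is within $2\epsilon$ of $f_1$. Since $\phi=1$ near $x$, Lemma~\ref{window} shows that $g\in\GG(A)$. Thus $f$ is within $2\epsilon$ of $wgv^*\in\GG(A)$. As $\epsilon$ is arbitrary and $A_0$ is dense, $\GG(A)=A$.
\end{proof}

\end{document}
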